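# Equivalence of Ordered Program Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flowchart scheme is *liberal* if it never computes the same term twice. The decidability of equivalence for liberal schemes is a problem going back to Paterson (1967). We prove decidability for *ordered* schemes. These may update their variables in place in any sequence, but must compute all other terms in an order fixed in advance. The class contains Paterson's progressive schemes and the schemes corresponding to deterministic multitape automata. It also contains programs that create, interleave and abandon unboundedly many tapes. We reduce equivalence, including termination, to the vanishing of a sequence in a division ring, and show that this sequence satisfies a linear recurrence up to reindexing of tapes.

We do not settle the problem for all liberal schemes. On those our algorithm remains sound, but it may reject an equivalent pair.

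## 1 Introduction

Two program schemes are *equivalent* if, under every interpretation of their symbols, they both diverge or both return the same value. Luckham, Park and Paterson showed that this is undecidable for flowcharts [LPP70]. Their proof lets two variables run through the same terms, like two heads on one tape. Paterson isolated the *liberal* schemes, in which such recomputation cannot occur [Pat67]. To our knowledge, their equivalence problem is still open.

There are two classical positive results. In a *progressive* scheme each assignment uses the result of the previous one, so the terms determine the order of computation. Paterson decided this case [Pat67]. In a *multitape automaton* each variable advances along its own tape. Equivalent automata can then work in very different orders, but the set of tapes is fixed. Harju and Karhumäki decided this case [HK91].

Neither result covers the following program.

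```
repeat
    x0 := next(x0);
    if p(x0) then x1 := open(x0) else x2 := open(x0);
    while q(x1, x2) do { x1 := tl(x1); x2 := tl(x2); x3 := succ(x3) }
until r(x0);
halt x3
```

It opens unboundedly many lists, and one of them may stay in use while arbitrarily many others are opened and abandoned. None of them appears in the output.

### Ordered Schemes

Fix a set $\mathcal U$ of function symbols that are used only in *updates* $x:=f(x,\ldots)$. Call every assignment with a symbol outside $\mathcal U$ a *restart*. A scheme is *ordered* by a strict partial order $\prec$ on terms if, along every path, its restarts compute a $\prec$-increasing sequence. The program above is ordered by term size, with $\mathcal U=\{\mathtt{next},\mathtt{tl},\mathtt{succ}\}$.

Our main result, Theorem 4.5, is that **equivalence is decidable for schemes ordered by a common order**. The algorithm does not need to know the order. We place no bound on the number of variables, the arities, the number of restarts or the amount of discarded computation.

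Section 2 introduces weighted automata that allocate tapes. Section 3 reduces equivalence to the zeroness of finitely many such automata. Section 4 decides zeroness.

The hypothesis on order is needed to make the two schemes give the same number to the same tape. We do not know how to remove it.

### Related Work

The closest results are [Pat67] and [HK91]. The latter extends Bird's theorem for two tapes [Bir73]. Other decidable classes include one-variable schemes [Rut64], Sabelfeld's through schemes [Sab90], and classes in which each symbol occurs only once [LDH+03, DHH+07].

We use several known ideas.

- Comparing read-once programs through polynomials is due to Blum, Chandra and Wegman [BCW80].
- Linear algebra over a division ring is the method of [HK91]. Lemma 4.1 is their argument in a different ring.
- The leading-term argument in Lemma 4.3 comes from equivariant Gröbner theory [Coh67, SS17]. See [NS21] for symmetries that also act on the coefficients, and [BKM21] for related chain conditions for weighted register automata.

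Our contribution is the reduction in Section 3, and the combination of these methods to handle an unbounded supply of tapes.

## 2 The Model

We write $[m]=\{0,\ldots,m-1\}$. Partial functions are identified with their graphs. Spans over a division ring are left spans.

### 2.1 Schemes

Fix variables $x_0,\ldots,x_{k-1}$ and a finite signature of function and predicate symbols. *Terms* are built from distinct initial values $c_0,\ldots,c_{k-1}$. An *atom* is a predicate symbol applied to terms. A *node* is an atom, or a term other than an initial value.

A *scheme* is a finite directed graph with an initial location. Each location carries one of the following instructions:

- an assignment $x_i:=f(x_{j_1},\ldots,x_{j_r})$, with one outgoing edge;
- a test $p(x_{j_1},\ldots,x_{j_r})$, with a true edge and a false edge;
- $\mathtt{halt}\ x_i$, with no outgoing edge.

There is no copy instruction $x_i:=x_j$.

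A *path* starts at the initial location and follows edges, choosing branches arbitrarily. We evaluate its assignments symbolically, starting from $x_i=c_i$. An assignment *visits* the term it computes, and a test visits its atom. Every argument of a visited node is an initial value or a node visited earlier.

A set $I$ of atoms determines a path, the *run under $I$*, on which a test succeeds exactly when its atom belongs to $I$. We write $S\equiv T$ if, for every $I$, the two runs both diverge or both halt with the same term. By the usual passage to term interpretations, this is equivalence under all interpretations [LPP70].

A scheme is *liberal* if no path computes a term twice. It is *read-once* if no path visits a node twice. On a path of a liberal scheme, each term is held by at most one variable, during a single interval.

### 2.2 Updates and restarts

Fix a set $\mathcal U$ of function symbols of positive arity. From now on, every assignment with a symbol $f\in\mathcal U$ must have the form
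$$x_i:=f(x_i,x_{j_2},\ldots,x_{j_r}).$$
These assignments are *updates* and all others are *restarts*. Accordingly we speak of update terms and restart terms. The convention excludes no scheme, since $\mathcal U$ may be empty.

Let $\prec$ be a strict partial order on terms. A scheme is *$\prec$-ordered* if the restart terms computed along each path form a $\prec$-increasing sequence.

The following classes are ordered by term size.

1. Progressive schemes, with $\mathcal U=\varnothing$.
2. Schemes without restarts, which include those simulating deterministic multitape automata.
3. Schemes in which each restart depends on the previous restart, directly or through any number of updates.
4. Schemes whose restarts have the form $x_i:=g(x_0)$ with $i\ne0$, and in which any two restarts on a path are separated by an update of $x_0$.

Class 3 contains classes 1 and 2. Class 4 contains the introductory example.

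**Proposition 2.1.** *An ordered scheme is liberal.*

*Proof.* Suppose a path computes some term twice, and consider the earliest repetition. The term is not a restart term, because $\prec$ is strict. So it is an update term $f(t,\ldots)$.

Before this repetition, $t$ was held in only one variable, and the first computation of $f(t,\ldots)$ overwrote it. Since $t$ has not been recomputed, it is unavailable for the second computation. This is a contradiction. ∎

**Proposition 2.2.** *A liberal scheme can be effectively transformed into an equivalent read-once scheme. The transformation preserves being $\prec$-ordered.*

*Proof.* If a path tests an atom twice, both tests use the same list of variables, and none of these variables is assigned in between.

Record the outcome of each test in the finite control, and erase the record when one of its variables is assigned. Replace a test whose outcome is on record by an update $y:=d(y)$ leading to the recorded branch. Here $y$ is a new variable and $d$ is a new member of $\mathcal U$.

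The result is read-once and equivalent to the original. Each of its paths performs the same restarts as some path of the original. ∎

### 2.3 The ring of addresses

An *address* is a pair $(o,h)\in\mathbb N\times\mathbb Z$, thought of as position $h$ on tape $o$. Fix a finite ranked set of *labels*. For each label $a$ of rank $r$ and all addresses $\alpha_1,\ldots,\alpha_r$, take an indeterminate $z_a(\alpha_1,\ldots,\alpha_r)$. Let $K$ be the field of rational functions over $\mathbb Q$ in these commuting indeterminates.

Let $\sigma_o$ be the automorphism of $K$ that replaces each address $(o,h)$ by $(o,h+1)$ and fixes addresses on other tapes. These automorphisms commute. Form the skew polynomial ring
$$R=K[\tau_0,\tau_1,\ldots],\qquad \tau_o\tau_{o'}=\tau_{o'}\tau_o,\qquad \tau_o\,\xi=\sigma_o(\xi)\,\tau_o\quad(\xi\in K).$$

We use three standard facts [GW04].

- A skew polynomial extension of a Noetherian domain by an automorphism is a Noetherian domain.
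- A Noetherian domain satisfies the Ore condition.
- An Ore domain has a division ring of fractions, to which every embedding of the domain in a division ring extends uniquely.

Thus $R$ is an increasing union of Ore domains, and is itself an Ore domain. Let $D$ be its division ring of fractions. Let $E=D((u))$ be the division ring of Laurent series in a central indeterminate $u$.

An injection $\pi:\mathbb N\to\mathbb N$ acts on $K$ by replacing $(o,h)$ with $(\pi(o),h)$. Injectivity gives $\pi\sigma_o=\sigma_{\pi(o)}\pi$. Setting $\pi(\tau_o)=\tau_{\pi(o)}$ therefore defines an injective endomorphism of $R$. It extends to $D$, and coefficientwise to $E$. These actions respect composition of injections.

### 2.4 Allocating automata

An *allocating automaton* has $k$ slots, a finite set $P$ of states with rational initial and final weights, and finitely many transitions. A transition has a source, a target, a weight $\kappa\in\mathbb Q$, a label $a$, a list of slots $j_1,\ldots,j_r$, and a mode.

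The set of *configurations at level $n$* is
$$B_n=\{(p,o_0,\ldots,o_{k-1}) : p\in P,\ o_i\in[k+n]\text{ pairwise distinct}\}.$$
Slot $i$ holds tape $o_i$, and $k+n$ is the next unused tape. The initial configurations are $(p,0,\ldots,k-1)\in B_0$.

In a configuration at level $n$, put $\bar\alpha=((o_{j_1},0),\ldots,(o_{j_r},0))$. A transition changes the state and acts according to its mode.

| Mode | Value | Further effect |
|---|---|---|
| read | $\kappa\,u\,z_a(\bar\alpha)$ | none |
| step $i$ | $\kappa\,u\,z_a(\bar\alpha)\,\tau_{o_i}$ | none |
| open $i$ | $\kappa\,u\,z_a(\bar\alpha,(k+n,0))$ | $o_i:=k+n$, and the level becomes $n+1$ |

The label has rank $r$ in the first two modes and $r+1$ in the third.

The value of a computation is the product of its transition values, from left to right. Moving every $\tau_o$ to the right turns each address $(o,0)$ into $(o,h)$, where $h$ is the number of earlier steps on tape $o$.

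Let $F_n\in R[[u]]$ be the sum of the values of all computations from initial configurations with exactly $n$ open transitions, each multiplied by its initial and final weights. Each power of $u$ receives finitely many contributions. The automaton is *null* if $F_n=0$ for all $n$.

## 3 From Schemes to Automata

All schemes in this section are read-once.

### 3.1 The Palette Lemma

We first find a family of finitely described interpretations that detects differences in termination as well as in output.

A *palette* consists of:

- a finite set $C$ of colours, containing $0$ and $1$;
- a colour for each initial value;
- a map $C^r\to C$ for each $r$-ary function or predicate symbol;
- a target colour.

A *patch* is a finite partial function $e$ from nodes to $C$. It defines a colouring $\chi_e$ recursively. A node $\nu\in\operatorname{dom}e$ has colour $e(\nu)$. Any other node is coloured by applying the map for its head symbol to the colours of its arguments.

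The *run under $e$* is the run under the set of atoms of colour $1$. Put $H_S(e)=1$ if this run of $S$ halts with an output of the target colour, and $H_S(e)=0$ otherwise.

**Lemma 3.1 (Palette Lemma).** *Let $S$ and $T$ have at most $N$ locations each. Then $S\equiv T$ if and only if $H_S=H_T$ for every palette with $3N+k+2$ colours.*

*Proof.* The forward implication is immediate. For the converse, suppose the schemes differ under $I$.

If both halt, let $e$ record the truth values of the atoms tested by either run. Colour the two distinct outputs $1$ and $0$, using the patch for a node and the palette for an initial value. With target $1$, we get $H_S(e)\ne H_T(e)$.

Otherwise we may assume that $S$ halts and $T$ diverges. Let $A$ be the finite set of atoms tested by $S$, and let $A'$ be the set of all terms occurring in them, including subterms.

*Finding a periodic path.* Call a variable *busy* if the run of $T$ assigns it infinitely often. Its successive values are distinct. So after some time only busy variables are assigned, and their values all lie outside $A'$. After that time a location repeats within $N$ steps. This gives a prefix $\rho\lambda$ of the run, where $\lambda$ is a cycle of length $\ell\le N$. Consider the path $\rho\lambda^\omega$.

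Every instruction of $\lambda$ has an argument variable that is assigned in $\lambda$. Otherwise it would visit the same node in every iteration. Since $A'$ is closed under subterms, induction shows that these variables stay outside $A'$ throughout $\lambda^\omega$. Hence $\lambda^\omega$ tests no atom of $A$.

*Colouring the path.* Write $\nu_{n,j}$ for the node visited by instruction $j\in[\ell]$ in iteration $n\ge0$. We prescribe these colours:

- atoms in $A$ or tested on $\rho$ get their truth values in $I$;
- an atom $\nu_{n,j}$ gets the truth value of the branch taken by $\lambda$;
- a term $\nu_{n,j}$ gets the colour $(j,n\bmod3)$;
- if $x_i$ is not assigned in $\lambda$, its value after $\rho$ gets a colour reserved for $x_i$.

The prescriptions are compatible, and they use at most $3N+k+2$ colours. Apart from the nodes $\nu_{n,j}$ with $n\ge1$, they concern finitely many nodes and initial values. We impose those through the patch and the palette.

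It remains to define the maps of the palette. Suppose that $\nu_{n,j}$ and $\nu_{n',j'}$, with $n,n'\ge1$, have the same head symbol and the same prescribed argument colours. We must show that their own prescribed colours agree.

At each argument position there are two possibilities. Either both arguments are the value of the same unassigned variable, or they are
$$\nu_{n-\epsilon,i}\quad\text{and}\quad\nu_{n'-\epsilon',i},\qquad \epsilon,\epsilon'\in\{0,1\},\qquad \epsilon-\epsilon'\equiv n-n'\pmod3.$$
Here $i,\epsilon,\epsilon'$ depend on the instructions and the position, but not on the iteration.

The second possibility occurs at least once. The congruence forces $\epsilon-\epsilon'$ to have the same value $\delta\in\{-1,0,1\}$ at every such position. It follows that $\nu_{2,j}$ and $\nu_{2-\delta,j'}$ have the same head and the same arguments, so they are the same node. As $T$ is read-once, $j=j'$ and $\delta=0$. Hence $n\equiv n'\pmod3$, and the prescribed colours agree.

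We can therefore choose the maps so that $\chi_e$ meets all the prescriptions. Under $e$, the scheme $S$ follows its original halting path, while $T$ follows $\rho\lambda^\omega$. Taking the colour of the output of $S$ as target gives $H_S(e)=1$ and $H_T(e)=0$. ∎

### 3.2 The Inversion Lemma

Fix a palette. A *marked run* of $S$ is a pair of patches $d\subseteq e$ such that $H_S(d)=1$ and the run under $d$ visits every node of $\operatorname{dom}e$. We regard the entries of $d$ as marks that are *obeyed*, and those of $e\setminus d$ as marks that are *ignored*. The *sign* of the marked run is $(-1)^{|e\setminus d|}$.

Let $\widehat H_S(e)$ be the sum of the signs of the marked runs with second component $e$.

**Lemma 3.2 (Inversion Lemma).** *For every patch $e$,*
$$H_S(e)=\sum_{e'\subseteq e}\widehat H_S(e').$$
*Consequently $H_S=H_T$ if and only if $\widehat H_S=\widehat H_T$.*

*Proof.* Let $V(d)$ be the set of nodes visited by the run under $d$. The right-hand side equals
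$$\sum_{d\subseteq e}H_S(d)\sum_{d\subseteq e'\subseteq e|_{V(d)}}(-1)^{|e'\setminus d|}.$$
The inner sum is $1$ if $d=e|_{V(d)}$, and $0$ otherwise.

Suppose two patches have the same restriction to the nodes visited under one of them. Induction along that run shows that they give the same run and the same colours on it. Hence the only solution of $d=e|_{V(d)}$ is $d=e|_{V(e)}$, and this solution satisfies $H_S(d)=H_S(e)$.

The last assertion follows by induction on $|e|$. ∎

### 3.3 The Translation Lemma

The *closure* $\bar e$ of a patch consists of $\operatorname{dom}e$ and all nodes occurring inside its members. A marked run $(d,e)$ visits every node of $\bar e$. Its *numbered patch* $\mathbf e$ is $e$ together with the order in which the restart terms of $\bar e$ are visited.

From $\mathbf e$ alone we assign addresses to the initial values and to the terms of $\bar e$:

- $c_i$ has address $(i,0)$;
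- the restart terms, in their given order, have addresses $(k,0),(k+1,0),\ldots$;
- an update term $f(t,\ldots)$ has address $(o,h+1)$ if $t$ has address $(o,h)$.

On a path, a term is the first argument of at most one update. So distinct terms receive distinct addresses.

The *label* of $\nu\in\bar e$ is its head symbol, paired with $e(\nu)$ if that is defined and with $*$ otherwise. Let $z(\nu)$ be the indeterminate with this label, indexed by the addresses of the arguments of $\nu$. If $\nu$ is a restart term, we append its own address. Let $h_o$ be the number of update terms of $\bar e$ on tape $o$, and define
$$\mu(\mathbf e)=u^{|\bar e|}\ \prod_{\nu\in\bar e}z(\nu)\ \prod_o\tau_o^{h_o}.$$

**Lemma 3.3.** *Distinct numbered patches have distinct monomials, even when they come from different schemes.*

*Proof.* Suppose $\mu(\mathbf e)=\mu(\mathbf e')$. We show by induction on size that each $\nu\in\bar e$ lies in the closure of $e'$, with the same label and, if it is a term, the same address.

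The factor $z(\nu)$ is also the factor of some node $\nu'$ for $\mathbf e'$. These nodes have the same head symbol and the same argument addresses. By induction and the injectivity of addresses, they have the same arguments. Thus $\nu=\nu'$. Its label and address can be read from the factor.

By symmetry the closures coincide. The labels determine the patch, and the addresses determine the order. ∎

**Lemma 3.4 (Translation Lemma).** *From $S$ and a palette one can compute an allocating automaton such that*
$$F_n=\sum_{(d,e)}(-1)^{|e\setminus d|}\,\mu(\mathbf e),$$
*where the sum is over the marked runs of $S$ for which $\bar e$ contains exactly $n$ restart terms.*

*Proof.* We first allow *silent* transitions, which have value $1$ and change only the state.

*States.* A state records a location of $S$ and, for each variable, a colour and a status. The statuses are *waste*, *pending* and *used*. Initially each variable has the colour of its initial value and is used. This state has initial weight $1$, and the others have initial weight $0$.

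*Choices.* On visiting a node, the automaton does one of the following:

1. it skips the node;
2. it keeps the node unmarked;
3. it keeps the node, marks it with a colour, and obeys the mark;
4. it keeps the node, marks it with a colour, and ignores the mark.

Choice 4 has weight $-1$, and the others have weight $1$. In choice 3 the node gets the colour of its mark. Otherwise its colour is computed from the palette. Tests branch according to this colour.

*Constraints.* A kept node may have no waste argument, and keeping it makes all its arguments used. An atom may not be kept unmarked. A newly computed term is waste if skipped, pending if kept unmarked, and used if marked. After the argument statuses have been changed, a value that is still pending may not be overwritten.

A state has final weight $1$ if it is at a halt instruction, the output has the target colour, and no variable is pending. All other final weights are $0$.

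These constraints say that the kept nodes include the marked nodes, that they are closed under taking arguments other than initial values, and that each unmarked kept node is an argument of another kept node. Together, they say exactly that the kept set is $\bar e$. Accepting computations therefore correspond bijectively to marked runs, with the correct signs.

*Modes.* A skipped node gives a silent transition. A kept test gives a read. A kept update of $x_i$ gives step $i$, and a kept restart of $x_i$ gives open $i$. Each non-silent transition carries the label of its node and the list of its argument variables.

By induction, whenever $x_i$ is not waste, its value has address $(o_i,h)$, where $h$ counts the steps made so far on tape $o_i$. Hence the value of an accepting computation is its sign times $\mu(\mathbf e)$.

*Removing silent transitions.* Delete the states that lie on no accepting computation. We claim that no silent cycle remains.

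Every variable assigned on such a cycle would be waste at the cycle's base state. Kept nodes are built only from values that are not waste. So inserting copies of the cycle into an accepting computation would change neither the kept nodes nor their marks. We would obtain infinitely many paths with the same pair $(d,e)$, although $d$ determines the path. This proves the claim.

There are thus finitely many silent paths. We absorb them into the next non-silent transition, or into the final weights. ∎

## 4 Decidability

Fix an allocating automaton.

### 4.1 A fixed number of tapes

**Lemma 4.1.** *Given $n$, one can decide whether $F_n=0$.*

*Proof.* Let $L$ be the total number of configurations at levels $0,\ldots,n$. Then
$$F_n=\sum_{j\ge0}u^j\,\alpha M^j\beta$$
for a computable row vector $\alpha$, column vector $\beta$ and $L\times L$ matrix $M$ over $R$.

For some $j\le L$, the row $\alpha M^j$ lies in the $D$-span of the earlier rows $\alpha M^i$. Multiplication on the right by $M$ shows that all later rows lie in this span too. Therefore $F_n=0$ exactly when $\alpha M^j\beta=0$ for all $j<L$.

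Each of these elements is an explicit finite rational combination of monomials in the $z$'s and $\tau$'s. We test it by collecting terms. ∎

### 4.2 Reindexing

We cut each computation immediately after its $n$th open transition, or at its start if $n=0$.

For $b\in B_n$, let $v_n(b)\in E$ be the total value of the prefixes ending in $b$, including initial weights. Let $w^n_r(b)\in E$ be the total value of the computations from $b$ with exactly $r$ open transitions, including final weights. Writing $\langle v,w\rangle=\sum_b v(b)w(b)$, we have
$$F_{n+r}=\langle v_n,w^n_r\rangle.\tag{1}$$

For $m\le n$, a *reindexing* $\pi:m\to n$ is a strictly increasing map $\mathbb N\to\mathbb N$ such that
$$\pi(k+m+i)=k+n+i\qquad(i\ge0).$$
It may spread out the tapes already allocated, but it only translates the unused ones. Reindexings compose.

A reindexing injects $B_m$ into $B_n$ by acting on the tapes held in the slots. For $v\in E^{B_m}$, define $\pi v\in E^{B_n}$ to have entry $\pi(v(b))$ at $\pi b$, and zero elsewhere. This operation is additive, respects composition, and satisfies $\pi(\xi v)=\pi(\xi)\,\pi v$ for $\xi\in E$.

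**Lemma 4.2 (Reindexing Lemma).** *For $\pi:m\to n$ and $r\ge0$,*
$$\langle\pi v_m,w^n_r\rangle=\pi(F_{m+r}).$$

*Proof.* The same transition sequences can be executed from $b\in B_m$ and from $\pi b\in B_n$. The first execution allocates tapes $k+m,k+m+1,\ldots$, and the second allocates their images under $\pi$. So each transition value in the second is the image of the corresponding value in the first.

Hence $w^n_r(\pi b)=\pi(w^m_r(b))$. Now apply the ring homomorphism $\pi$ to (1) at level $m$. ∎

Let $V_n\subseteq E^{B_n}$ be the $E$-span of all vectors $\pi v_m$ with $m<n$ and $\pi:m\to n$.

**Lemma 4.3 (Dependence Lemma).** *From $k$ and $|P|$ one can compute a number $n^*$ such that $v_n\in V_n$ for some $n\le n^*$.*

*Proof.* Call a sequence $b_0,b_1,\ldots$ with $b_n\in B_n$ *bad* if there are no $m<n$ and $\pi:m\to n$ with $\pi b_m=b_n$.

The *shape* of $b\in B_n$ consists of its state and the relative order of $o_0,\ldots,o_{k-1}$. These $k$ tapes divide the rest of $[k+n]$ into $k+1$ intervals, possibly empty. Their lengths form the *gap vector* of $b$.

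Suppose $b\in B_m$ and $b'\in B_n$ have the same shape, and the gap vector of $b$ is componentwise at most that of $b'$. Embedding each interval in its counterpart gives a reindexing that sends $b$ to $b'$.

There are finitely many shapes. By Dickson's Lemma, every infinite sequence in $\mathbb N^{k+1}$ has a member that is componentwise at most a later member. So no infinite sequence is bad. The finite bad sequences form a finitely branching tree, which is finite by König's Lemma and can be constructed by exhaustive search. Let $n^*$ be the greatest length of a bad sequence.

Suppose now that $v_n\notin V_n$ for all $n\le n^*$. Order configurations lexicographically, using any fixed order on $P$. Reindexings preserve this order. The *leading configuration* of a nonzero vector is the greatest configuration at which it is nonzero.

For each $n\le n^*$, the coset $v_n+V_n$ does not contain zero. Choose $y_n$ in it with least possible leading configuration $b_n$. No vector of $V_n$ has leading configuration $b_n$, since subtracting a suitable left multiple of it from $y_n$ would contradict minimality.

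Let $m<n\le n^*$ and $\pi:m\to n$. Since reindexings compose, $\pi y_m\in V_n$. Since $\pi$ is injective on $E$ and preserves the order of configurations, $\pi y_m$ has leading configuration $\pi b_m$. Hence $\pi b_m\ne b_n$.

Thus $b_0,\ldots,b_{n^*}$ is a bad sequence of length $n^*+1$, a contradiction. ∎

### 4.3 Main Results

**Theorem 4.4 (Zeroness Theorem).** *An allocating automaton is null if and only if $F_0=\cdots=F_{n^*}=0$. Hence nullity is decidable.*

*Proof.* By Lemma 4.3, for some $n\le n^*$ there is a finite expression
$$v_n=\sum_s\xi_s\,\pi_sv_{m_s},\qquad \xi_s\in E,\quad m_s<n,\quad \pi_s:m_s\to n.$$
Pair both sides with $w^n_r$. Equation (1) and Lemma 4.2 give
$$F_{n+r}=\sum_s\xi_s\,\pi_s(F_{m_s+r})\qquad(r\ge0).$$
Every index on the right is smaller than $n+r$. So if $F_0,\ldots,F_{n^*}$ vanish, all $F_j$ vanish by induction. Lemma 4.1 decides these finitely many conditions. ∎

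The procedure never computes in $D$ or $E$. The division rings serve only to prove that its finitely many tests suffice.

**Theorem 4.5 (Equivalence Theorem).** *There is an algorithm that takes $\mathcal U$ and two liberal schemes $S,T$, always terminates, and has the following properties.*

1. *If it accepts, then $S\equiv T$.*
2. *If $S$ and $T$ are ordered by a common strict partial order and $S\equiv T$, then it accepts.*

*In particular, for every $\mathcal U$ and $\prec$, equivalence of $\prec$-ordered schemes is decidable.*

*Proof.* Make both schemes read-once by Proposition 2.2. Let them now have $k$ variables and at most $N$ locations each. There are finitely many palettes on a fixed set of $3N+k+2$ colours.

For each palette, construct the two automata of Lemma 3.4. Take their disjoint union, negating the initial weights of the automaton for $T$. Accept if all the resulting automata are null. This is decidable by Theorem 4.4.

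Distinct monomials are linearly independent over $\mathbb Q$. So by Lemma 3.3, the automaton for a palette is null exactly when:

> $(\dagger)$ for every numbered patch, $S$ and $T$ have the same signed count of marked runs with that numbered patch.

For part 1, fix a patch $e$ and sum $(\dagger)$ over the possible orders of the restart terms in $\bar e$. This gives $\widehat H_S(e)=\widehat H_T(e)$. As this holds for every patch and palette, Lemmas 3.2 and 3.1 give $S\equiv T$.

For part 2, the same lemmas give $\widehat H_S=\widehat H_T$ for every palette. Every marked run of either scheme with patch $e$ visits the restart terms of $\bar e$ in $\prec$-increasing order. So at most one numbered patch occurs for each $e$, and $(\dagger)$ follows.

Finally, ordered schemes are liberal by Proposition 2.1, so the algorithm applies to them. ∎
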